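\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{rem}[prop]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\as}{\mathrm{as}}
\newcommand{\os}{\mathrm{os}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\Hn}{\mathcal H^{n-1}}

\title[Outer minimal affine surface areas]{Sharp estimates for the outer minimal $L_p$ affine surface area of a convex body}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $-n<p<0$, we study the least $L_p$ affine surface area of a convex body containing a given convex body $K\subset\R^n$. The known upper and lower bounds for this quantity, due to Giladi, Huang, Sch\"utt and Werner, differ by a factor of at least $n^n$. We determine it for every $K$, up to a factor which stays bounded as $n\to\infty$ with $p$ fixed, in terms of the average size of the Macbeath regions of $K$. Both bounds are obtained by passing to polar bodies. As a consequence, the reverse $L_p$ affine isoperimetric inequality holds with a constant of order $n^{|p|}$, and this order is attained by all polytopes with $O(n)$ facets or vertices. We also show that every convex body can be approximated from outside within a factor $1+\e$ by one whose normalized centro-affine curvature is at least $(c\e)^{n+1}$.
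\end{abstract}

\maketitle

\section{Introduction}

\subsection{Extremal affine surface areas}
Let $n\geq2$, and let $L\subset\R^n$ be a convex body with centroid at the origin. For $p\neq-n$, its $L_p$ affine surface area is
\begin{equation}\label{asp}
\as_p(L)=\int_{\p L}\kappa^{\frac p{n+p}}\,\langle x,\nu\rangle^{\frac{n(1-p)}{n+p}}\,d\Hn .
\end{equation}
Here $\nu$ is the outer unit normal and $\kappa$ is the generalized Gauss curvature; both exist almost everywhere. A general body is first translated so that its centroid is the origin. For $p=1$ this is Blaschke's affine surface area. The other values of $p$ were introduced in \cite{Lut,SW}; see also \cite{Hu,Lud}.

We consider the range $-n<p<0$, and we write throughout
\begin{equation}\label{param}
p=-s,\qquad 0<s<n,\qquad \alpha=\frac s{n-s},\qquad \beta=n\alpha=\frac{ns}{n-s}.
\end{equation}
In this range, the $L_p$ affine isoperimetric inequality of Werner and Ye \cite{WY} states that
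\[
\as_p(L)\geq\as_p(B_L)=n|L|\left(\frac{|L|}{\omega_n}\right)^{2\alpha},
\]
where $B_L$ is a Euclidean ball of the same volume as $L$, and $\omega_n$ is the volume of the unit ball. No reverse inequality can hold for $\as_p$ itself, because it is infinite for polytopes. As in the theory of the L\"owner ellipsoid, one therefore passes to enclosing bodies. The \emph{outer minimal affine surface area} of a convex body $K$ is
\[
\os_p(K)=\inf\{\as_p(L): L\supset K\text{ is a convex body}\}.
\]

This invariant was introduced by Giladi, Huang, Sch\"utt and Werner \cite{GHSW}, together with an inner maximal counterpart which extends B\'ar\'any's maximal affine perimeter \cite{Ba}. Versions for general affine surface areas and for functions are studied in \cite{Ho,EW}. For the inner quantity, the upper and lower bounds of \cite{GHSW} differ by a power of $n$ when $p$ is fixed. For the outer one, their estimate is
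\begin{equation}\label{old}
1\leq\frac{\os_p(K)}{\as_p(B_K)}\leq n^{\,n\frac{n-p}{n+p}},
\end{equation}
and the exponent can be halved if $K$ is centrally symmetric. We know of no later improvement on the order of this bound. Thus the size of $\os_p(K)$ was known only within a superexponential factor, and it was not clear whether the correct constant in the reverse inequality is polynomial or superexponential in $n$.

The upper bound in \eqref{old} comes from the L\"owner ellipsoid. Ellipsoids cannot do much better, since any ellipsoid containing a simplex has at least $(cn)^{n/2}$ times its volume. In this paper we use enclosing bodies which stay close to $K$, and we obtain their curvature from the function $x\mapsto|(K-x)^\circ|$. The same function gives a matching lower bound.

\subsection{A two-sided estimate for every convex body}
The Macbeath region \cite{Ma} of $K$ at a point $x\in K$ is $K\cap(2x-K)$. It is the largest subset of $K$ which is symmetric about $x$. For $q>0$, put
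\begin{equation}\label{mu}
\mu_q(K)=\left(\frac1{|K|}\int_K\left(\frac{|K\cap(2x-K)|}{|K|}\right)^{q/n}dx\right)^{1/q}.
\end{equation}
This is an affine invariant, it is nondecreasing in $q$, and $0<\mu_q(K)\leq1$. For fixed $q$, it has order $1$ for a cube and order $n^{-1/2}$ for a ball. Our main result shows that it governs $\os_p(K)$.

\begin{thm}[Two-sided estimate for the outer minimal affine surface area]\label{main}
There are absolute constants $c,C>0$ with the following property. Let $K\subset\R^n$ be a convex body, and let $p,s,\beta$ be as in \eqref{param}. Then
\begin{equation}\label{maineq}
c^{1+\beta}\left(\frac{n}{1+s}\,\mu_s(K)^2\right)^{\beta}\leq\frac{\os_p(K)}{\as_p(B_K)}\leq C^{1+\beta}\left(\frac{n}{1+s}\,\mu_s(K)^2\right)^{\beta}.
\end{equation}
\end{thm}

For fixed $p$ we have $\beta\to|p|$ as $n\to\infty$, so the two sides of \eqref{maineq} differ by a bounded factor.

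The proof is in Section \ref{mainsect}. For the lower bound, we write the volume of $(L-x)^\circ$ as an integral of the curvature of $L$. This leads to the inequality of Proposition \ref{lower}, which bounds $\as_p(L)$ from below by a functional that is monotone under inclusion. For the upper bound, we perturb the gauge of $K$ by a bounded function of $|(K-x)^\circ|$ and take a sublevel set.

Several of the ingredients are known. The function $\log|(K-x)^\circ|$ is the universal barrier of Nesterov and Nemirovskii \cite{NN}, and its sublevel sets are the Santal\'o regions of Meyer and Werner \cite{MW}. The relation between its Hessian determinant and isotropic constants was used by Klartag \cite{Kl}. The pairing of a Macbeath region with a cap of the polar body, through a bound on the volume product, is a basic tool in the work of Arya, Arya, da Fonseca and Mount on polytope approximation \cite{AAFM,AFM}.

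\subsection{The reverse isoperimetric inequality and centro-affine curvature}
Since $\mu_s\leq1$, Theorem \ref{main} contains a reverse isoperimetric inequality. The next theorem states it and gives a large class of bodies for which it has the correct order.

\begin{thm}[Reverse $L_p$ affine isoperimetric inequality]\label{reverse}
There are absolute constants $c,C>0$ such that the following statements hold for all $-n<p<0$.
\begin{enumerate}
\item[(i)] Every convex body $K\subset\R^n$ satisfies
\[
\os_p(K)\leq C^{1+\beta}\left(\frac n{1+s}\right)^{\beta}\as_p(B_K).
\]
\item[(ii)] If $K$ is a polytope with at most $\lambda n$ facets, or with at most $\lambda n$ vertices, then
\[
\os_p(K)\geq c^{1+\beta}\left(\frac n{\lambda^4(1+s)}\right)^{\beta}\as_p(B_K).
\]
\end{enumerate}
\end{thm}

Hence, for fixed $p$, the best constant on the right of \eqref{old} has order $n^{|p|}$. The simplex, the cube and the cross-polytope all attain this order.

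The construction behind the upper bound also gives a pointwise estimate. For a base point $z\in\inte L$, let
\begin{equation}\label{rho}
\rho_L(x)=\frac{\langle x-z,\nu(x)\rangle^{n+1}}{\kappa(x)}\in(0,\infty]
\end{equation}
be the reciprocal of the centro-affine curvature of $\p L$. If $L$ is an ellipsoid with center $z$, then $\rho_L=(|L|/\omega_n)^2$.

\begin{thm}[Outer approximation with large centro-affine curvature]\label{curv}
Let $K\subset\R^n$ be a convex body and let $0<\e\leq1/2$. There is a convex body $L$, with centroid $z\in\inte K$, such that $K\subset L\subset z+(1+\e)(K-z)$ and
\[
\rho_L\leq\left(\frac C\e\right)^{n+1}\left(\frac{|K|}{\omega_n}\right)^2\quad\text{almost everywhere on }\p L,
\]
where the base point is $z$ and $C$ is an absolute constant. If $K$ is a cube and $\e\geq1/n$, the factor $(C/\e)^{n+1}$ cannot be replaced by $(c/\e)^n$ for a sufficiently small absolute constant $c>0$.
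\end{thm}

Theorems \ref{reverse} and \ref{curv} are proved in Section \ref{appsect}.

\begin{rem}
The lower bound in Theorem \ref{main} holds for any choice of base point in \eqref{asp}, not only for the centroid. We do not determine the best values of the absolute constants, nor the bodies which maximize the ratio in \eqref{maineq} exactly.
\end{rem}

{\bf Notation.} The letters $c,C$ denote positive absolute constants, which may change from line to line, and $a\asymp b$ means $ca\leq b\leq Ca$. We write $h_K$ for the support function of $K$, and $K^\circ$ for its polar body. For a function $f\geq0$ on $K$, we put $\|f\|_q=(|K|^{-1}\int_Kf^q)^{1/q}$. We often use that $\omega_n^{-2/n}\asymp n$, so that
\begin{equation}\label{ball}
c^\beta\, n|K|\,(n|K|^{2/n})^\beta\leq\as_p(B_K)\leq C^\beta\, n|K|\,(n|K|^{2/n})^\beta .
\end{equation}

Section \ref{polarsect} collects the properties of polar volumes that we need. The two halves of Theorem \ref{main} occupy Section \ref{mainsect}, and Section \ref{appsect} contains the applications.

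\section{Polar bodies and curvature}\label{polarsect}

\subsection{The volume of the polar body}
For a convex body $K$ and $x\in\inte K$, define
\begin{equation}\label{phi}
\phi_K(x)=\int_{\R^n}e^{\langle x,y\rangle-h_K(y)}\,dy=(n-1)!\int_{S^{n-1}}\frac{d\theta}{(h_K(\theta)-\langle x,\theta\rangle)^n}=n!\,|(K-x)^\circ|,
\end{equation}
and put
\[
v_K=\phi_K^{-1/n}.
\]
The function $\phi_K$ is smooth. If $K\subset L$, then $h_K\leq h_L$, and hence
\begin{equation}\label{mono}
v_K\leq v_L\quad\text{in }\inte K.
\end{equation}

\begin{lem}\label{vlem}
Let $K\subset\R^n$ be a convex body.
\begin{enumerate}
\item[(a)] The function $v_K$ is concave.
\item[(b)] We have $v_K(x)\asymp|K\cap(2x-K)|^{1/n}$ for $x\in\inte K$. In particular, $\|v_K\|_q\asymp|K|^{1/n}\mu_q(K)$ for all $q>0$, and $v_K\leq C|K|^{1/n}$.
\item[(c)] We have $\mu_{5q}(K)\leq C\mu_q(K)$ for all $q>0$, and $\mu_q(K)\geq c$ for $q\geq n/2$.
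\end{enumerate}
\end{lem}

\begin{proof}
(a) By the second expression in \eqref{phi}, $v_K$ is a multiple of the power mean of order $-n$ of a family of positive affine functions. Such a mean is concave by the reverse Minkowski inequality.

(b) Let $S=(K-x)\cap(x-K)$, which is a translate of $K\cap(2x-K)$, and let $P=(K-x)^\circ$. Then $S^\circ=\operatorname{conv}(P\cup-P)$, so $P\subset S^\circ\subset P-P$. The Rogers--Shephard inequality $|P-P|\leq4^n|P|$ \cite{RS} gives $|S^\circ|^{1/n}\asymp|P|^{1/n}$. Since $S$ is symmetric, the Blaschke--Santal\'o inequality \cite{Sc} and the Bourgain--Milman inequality \cite{BM} give
\[
c^n\leq n!\,|S||S^\circ|\leq C^n.
\]
The claim follows.

(c) Berwald's inequality \cite{Be} states that, for a concave function $f\geq0$ on $K$, the quantity
\[
\left(\frac{\Gamma(n+1+q)}{\Gamma(n+1)\Gamma(1+q)}\right)^{1/q}\|f\|_q
\]
is nonincreasing in $q>0$. The factor $(\Gamma(n+1+q)/\Gamma(n+1))^{1/q}$ is the $L^q$ norm of a gamma random variable, so it is nondecreasing. Therefore $\|f\|_q/\Gamma(1+q)^{1/q}$ is nonincreasing. Since $\Gamma(1+q)^{1/q}\asymp1+q$, we obtain $\|f\|_{5q}\leq C\|f\|_q$. We apply this to $v_K$ and use (b). Finally, Fubini's theorem gives $\int_K|K\cap(2x-K)|\,dx=2^{-n}|K|^2$, that is, $\mu_n(K)=1/2$. Thus $\mu_{n/2}(K)\geq c\mu_n(K)\geq c$.
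\end{proof}

Next we record three estimates for the Hessian of the universal barrier.

\begin{lem}\label{hess}
Let $F=\log\phi_K$ and $H=D^2F$. At every $x\in\inte K$, the following hold.
\begin{enumerate}
\item[(a)] $DF\otimes DF\leq nH$.
\item[(b)] $\det H\geq(e/2\pi)^n\,v_K^{-2n}$.
\item[(c)] If $0\in K$ and $x\in(1-\e)K$, where $0<\e<1$, then $\langle Hx,x\rangle\leq n(n+1)\e^{-2}$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) is the concavity of $v_K=e^{-F/n}$.

Let $Y$ be a random vector with density $e^{-h_{K-x}(y)}/\phi_K(x)$. Differentiating \eqref{phi} shows that $H(x)$ is the covariance matrix of $Y$. By homogeneity, $h_{K-x}(Y)$ has density $t^{n-1}e^{-t}/(n-1)!$ on $(0,\infty)$. Its mean is $n$ and its second moment is $n(n+1)$.

The entropy of $Y$ therefore equals $n+F(x)$. It is at most the entropy of a Gaussian vector with the same covariance, which is $\frac12\log((2\pi e)^n\det H)$. This proves (b).

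In the situation of (c), the points $0$ and $x/(1-\e)$ belong to $K$. Hence
\[
-\langle x,y\rangle\leq h_{K-x}(y),\qquad\frac\e{1-\e}\langle x,y\rangle\leq h_{K-x}(y).
\]
Thus $|\langle x,Y\rangle|\leq\e^{-1}h_{K-x}(Y)$, and $\langle Hx,x\rangle\leq\E\langle x,Y\rangle^2\leq n(n+1)\e^{-2}$.
\end{proof}

\subsection{Cone measure and the Gauss map}
Let $L$ be a convex body, and take the base point $0\in\inte L$. The cone measure $d\sigma_L=\langle x,\nu\rangle\,d\Hn$ on $\p L$ has total mass $n|L|$, and
\begin{equation}\label{polar}
\int_Lf=\int_{\p L}\int_0^1f(\tau x)\,\tau^{n-1}\,d\tau\,d\sigma_L(x).
\end{equation}
Since $n(1+s)/(n-s)=1+(n+1)\alpha$, the integral in \eqref{asp} can be written as
\begin{equation}\label{A}
A_s(L):=\int_{\p L}\rho_L^{\,\alpha}\,d\sigma_L .
\end{equation}
So $A_s(L)=\as_p(L)$ when the base point is the centroid. A dilation by $\lambda$ about the base point multiplies $\rho_L$ by $\lambda^{2n}$ and $\sigma_L$ by $\lambda^n$.

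Almost all of $\p L$ is covered by countably many Borel sets on which $\nu$ is Lipschitz with Jacobian $\kappa$; see \cite{Hu}. Moreover, almost every unit vector is an outer normal at exactly one point of $\p L$. The area formula then gives
\[
\int_{\p L}f(\nu)\,\kappa\,d\Hn\leq\int_{S^{n-1}}f
\]
for Borel functions $f\geq0$. Applying this to \eqref{phi}, we obtain
\begin{equation}\label{gauss}
\phi_L(w)\geq(n-1)!\int_{\p L}\left(\frac{\langle x,\nu\rangle}{\langle x-w,\nu\rangle}\right)^n\frac{d\sigma_L(x)}{\rho_L(x)}\qquad\text{for }w\in\inte L.
\end{equation}

\section{Proof of Theorem \ref{main}}\label{mainsect}

\subsection{A monotone lower bound for the affine surface area}

\begin{prop}\label{lower}
Let $0<s\leq n/2$. For every convex body $L$ and every base point in its interior,
\[
A_s(L)\geq n\left(\frac{c\,n^2}{1+s}\right)^{\beta}\int_Lv_L^{2\beta}.
\]
\end{prop}

\begin{proof}
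We take the base point as the origin and drop the subscript $L$. We may assume that $A_s(L)<\infty$, so that $0<\rho<\infty$ almost everywhere. Note that $\alpha\leq1$. Put
\[
J=\int_Lv^{2\beta}=\int_L\phi^{-2\alpha},
\]
which is positive and finite. For $0<\delta<1$ and $x\in\p L$, let $x_\delta=(1-\delta)x$.

\medskip
{\it Step 1: An upper bound for the curvature in the mean.} We claim that
\begin{equation}\label{step1}
\int_{\p L}\phi(x_\delta)^{-2-2\alpha}\,\frac{d\sigma(x)}{\rho(x)}\leq\frac{(C\delta)^n}{n!}\,J.
\end{equation}
Write $\phi^{-2\alpha}=\phi^{-1-2\alpha}\phi$, and apply \eqref{gauss} to the last factor. By Tonelli's theorem,
\begin{equation}\label{fub}
J\geq(n-1)!\int_{\p L}\left[\int_L\phi(w)^{-1-2\alpha}\left(\frac{\langle x,\nu\rangle}{\langle x-w,\nu\rangle}\right)^ndw\right]\frac{d\sigma(x)}{\rho(x)},
\end{equation}
where $\nu=\nu(x)$.

Fix $x$, and let $S=(L-x_\delta)\cap(x_\delta-L)$. We restrict the inner integral to the points $w=x_\delta+\frac12\xi$ with $\xi\in S$. Such a point is the midpoint of $x_\delta$ and $x_\delta+\xi\in L$. By concavity $v(w)\geq\frac12v(x_\delta)$, that is,
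\[
\phi(w)\leq2^n\phi(x_\delta).
\]
Since $x_\delta-\xi\in L$, we have $-\langle\xi,\nu\rangle\leq\delta\langle x,\nu\rangle$, and so
\[
0<\langle x-w,\nu\rangle\leq\tfrac32\,\delta\langle x,\nu\rangle.
\]
By Lemma \ref{vlem}(b), these points fill a set of volume $2^{-n}|S|\geq c^n/\phi(x_\delta)$. As $\alpha\leq1$, the inner integral in \eqref{fub} is at least $c^n\delta^{-n}\phi(x_\delta)^{-2-2\alpha}$. This proves \eqref{step1}.

\medskip
{\it Step 2: Integration in $\delta$.} We have $\alpha/(1+\alpha)=s/n$, and therefore
\[
\phi^{-2\alpha}=\left(\frac{\phi^{-2-2\alpha}}{\rho}\right)^{s/n}\big(\rho^\alpha\big)^{1-s/n}.
\]
H\"older's inequality, \eqref{step1} and $n!\geq(n/e)^n$ give
\[
\int_{\p L}\phi(x_\delta)^{-2\alpha}\,d\sigma(x)\leq\left(\frac{C\delta}n\right)^sJ^{s/n}A_s(L)^{1-s/n}.
\]
We multiply by $(1-\delta)^{n-1}$ and integrate over $\delta\in(0,1)$. By \eqref{polar}, the left side becomes $J$. On the right side we use
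\[
\int_0^1\delta^s(1-\delta)^{n-1}\,d\delta=\frac{\Gamma(1+s)\Gamma(n)}{\Gamma(n+1+s)}\leq\frac{(1+s)^s}{n^{1+s}}.
\]
The result is
\[
J^{1-s/n}\leq\frac1n\left(\frac{C(1+s)}{n^2}\right)^sA_s(L)^{1-s/n}.
\]
Raising this to the power $n/(n-s)\geq1$ completes the proof.
\end{proof}

\subsection{Construction of a curved body close to $K$}
The next proposition has a free parameter $m$. It will be chosen as a typical value of $v_K$.

\begin{prop}\label{constr}
Let $K$ be a convex body, let $0<\e\leq1/4$, and let $m>0$. There is a convex body $M$, with centroid $z\in\inte K$, such that
\begin{equation}\label{incl}
z+(1-2\e)(K-z)\subset M\subset z+(1-\e)(K-z),
\end{equation}
and such that, with base point $z$,
\begin{equation}\label{rhobd}
\rho_M(x)\leq\frac1\e\left(\frac{Cnm^2}\e\right)^n\max\left\{1,\frac{v_K(x)}m\right\}^{5n/2}\quad\text{for almost every }x\in\p M.
\end{equation}
\end{prop}

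\begin{proof}
Write $v=v_K$, and let $F$ and $H$ be as in Lemma \ref{hess}.

\medskip
{\it Step 1: A bounded concave function.} On $\inte K$, define
\[
t=\sqrt{v/m}=m^{-1/2}e^{-F/(2n)},\qquad W=\frac t{1+t}.
\]
Then $0<W<1$. By Lemma \ref{hess}(a),
\[
D^2t=-\frac t{2n}H+\frac t{4n^2}\,DF\otimes DF\leq-\frac t{4n}H.
\]
Since $t\mapsto t/(1+t)$ is increasing and concave,
\begin{equation}\label{D2W}
-D^2W\geq\frac t{4n(1+t)^2}\,H.
\end{equation}

For $z\in\inte K$, let $N_z(x)=\inf\{r>0:x-z\in r(K-z)\}$, and put
\[
\Phi_z=N_z-\e W,\qquad M_z=\{x\in\inte K:\Phi_z(x)\leq1-2\e\}.
\]
The function $\Phi_z$ is convex, and $\Phi_z(z)<0$. Because $0<W<1$, the set $M_z$ is a convex body satisfying \eqref{incl}, and $\p M_z=\{\Phi_z=1-2\e\}$.

\medskip
{\it Step 2: The curvature of $M_z$.} We prove \eqref{rhobd} for $M_z$ with base point $z$, for every $z\in\inte K$. Translate so that $z=0$, and write $N$, $\Phi$ and $M$ for the corresponding objects. Let $x$ be a point at which $\p M$ is twice differentiable. Choose a subgradient $\xi$ of $N$ at $x$, and put
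\[
r=N(x)\leq1-\e,\qquad\eta=\xi-\e DW(x).
\]
By homogeneity, $\langle\xi,x\rangle=r$ and $N\geq\langle\xi,\cdot\rangle$.

As $\eta$ is a subgradient of $\Phi$ at $x$, we have $\langle\eta,x\rangle\geq\Phi(x)-\Phi(0)>0$. On the other hand, $W$ is concave and positive at the points $\tau x$ with $1\leq\tau<1/r$. Hence
\[
-\langle DW(x),x\rangle\leq\frac r{1-r}\,W(x)\leq\frac1\e.
\]
Consequently,
\begin{equation}\label{eta}
0<\langle\eta,x\rangle\leq2.
\end{equation}

The body $M$ is contained in the convex set
\[
M'=\{x'\in\inte K:\langle\xi,x'\rangle-\e W(x')\leq1-2\e\}.
\]
The point $x$ lies on $\p M'$, and $\p M'$ is smooth near $x$ with outer normal $\eta/|\eta|$. Thus $\nu=\eta/|\eta|$ is also the normal of $M$ at $x$, and the second fundamental form of $\p M$ at $x$ is at least that of $\p M'$. The latter is the restriction of $-\e D^2W/|\eta|$ to $\nu^\perp$. Set
\[
a=\frac{\e t}{4n(1+t)^2}.
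\]
We use \eqref{D2W}, the identity $\det(H|_{\nu^\perp})=\det H\,\langle H^{-1}\nu,\nu\rangle$, and the Cauchy--Schwarz inequality, to find
\[
\kappa(x)\geq\left(\frac a{|\eta|}\right)^{n-1}\det H\,\langle H^{-1}\nu,\nu\rangle\geq\left(\frac a{|\eta|}\right)^{n-1}\det H\;\frac{\langle x,\nu\rangle^2}{\langle Hx,x\rangle}.
\]
By \eqref{eta} and Lemma \ref{hess}(b) and (c), it follows that
\[
\rho_M(x)\leq\frac{\langle\eta,x\rangle^{n-1}\langle Hx,x\rangle}{a^{n-1}\det H}\leq\frac{n(n+1)}{\e^2}\left(\frac{8n(1+t)^2}{\e t}\right)^{n-1}\left(\frac{2\pi}e\right)^nv^{2n}.
\]
Since $(1+t)^2/t\geq1$, we conclude that
\[
\rho_M(x)\leq\frac1\e\left(\frac{Cn}\e\cdot\frac{(1+t)^2}t\,v^2\right)^n.
\]
Finally,
\[
\frac{(1+t)^2}t\,v^2=m^2(t^3+2t^4+t^5)\leq4m^2\max\{1,v/m\}^{5/2},
\]
which gives \eqref{rhobd}.

\medskip
{\it Step 3: The choice of $z$.} Let $g(z)$ be the centroid of $M_z$. The function $\Phi_z(x)$ is continuous in $z\in\inte K$, and $\p M_z$ has measure zero. By dominated convergence, $g$ is continuous on $\inte K$.

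Let $d(x)$ be the distance from $x\in K$ to $\p K$, which is a concave function. Choose $\tau>0$ such that $|\{d<\tau\}|\leq2^{-n-1}|K|$. By \eqref{incl} we have $|M_z|\geq2^{-n}|K|$, so $d\geq\tau$ on at least half of $M_z$. Jensen's inequality gives $d(g(z))\geq\tau/2$.

Thus $g$ maps the nonempty compact convex set $\{d\geq\tau/2\}\subset\inte K$ into itself. Brouwer's theorem gives a point with $g(z)=z$, and we take $M=M_z$.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem \ref{main}]
{\it The lower bound.} Let $L\supset K$ be a convex body, with any base point in its interior.

\medskip
{\bf Case 1:} $s\leq n/2$. By \eqref{mono}, Lemma \ref{vlem}(b) and $2\beta\geq s$,
\[
\int_Lv_L^{2\beta}\geq\int_Kv_K^{2\beta}\geq|K|\big(c\,|K|^{2/n}\mu_s(K)^2\big)^\beta.
\]
Proposition \ref{lower} and \eqref{ball} now give
\[
A_s(L)\geq\left(\frac{c\,n}{1+s}\,\mu_s(K)^2\right)^\beta\as_p(B_K).
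\]

{\bf Case 2:} $s>n/2$. The exponent $\alpha$ equals $1$ at $s=n/2$, and it is larger than $1$ now. We use Jensen's inequality in \eqref{A}, then Proposition \ref{lower} with $s=n/2$, and then Lemma \ref{vlem}(b) and (c) for $L$. This yields
\[
\left(\frac{A_s(L)}{n|L|}\right)^{1/\alpha}\geq\frac{A_{n/2}(L)}{n|L|}\geq(cn)^n\,\frac1{|L|}\int_Lv_L^{2n}\geq(cn)^n|L|^2.
\]
Since $|L|\geq|K|$, we get $A_s(L)\geq c^\beta\as_p(B_K)$. This is enough, because $n\mu_s(K)^2/(1+s)\leq2$ in the present case.

\medskip
{\it The upper bound.} We apply Proposition \ref{constr} with
\[
\e=\frac{1+s}{4(n+1)},\qquad q=\frac{5\beta}2,\qquad m=\|v_K\|_q.
\]
Translate so that the centroid of $M$ is the origin. Since $1/\e\leq4(n+1)\leq C^n$, the estimate \eqref{rhobd} gives
\begin{equation}\label{up1}
\as_p(M)\leq\left(\frac{Cnm^2}\e\right)^\beta\int_{\p M}\left(1+\frac{v_K^q}{m^q}\right)d\sigma_M.
\end{equation}
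By concavity, $v_K(\tau x)\geq\tau v_K(x)$ for $0\leq\tau\leq1$. Hence \eqref{polar} implies
\[
\int_{\p M}v_K^q\,d\sigma_M\leq(n+q)\int_Mv_K^q\leq(n+q)\,|K|\,m^q.
\]
The integral in \eqref{up1} is therefore at most $(2n+q)|K|\leq2e^\beta n|K|$.

Let $\lambda=(1-2\e)^{-1}$ and $L=\lambda M$. Then $L\supset K$ by \eqref{incl}, and the centroid of $L$ is the origin. We have $\lambda\leq\min\{2,e^{4\e}\}$ and $s\leq\beta$, so
\[
\as_p(L)=\lambda^{n+2\beta}\as_p(M)\leq e^{1+s}4^\beta\,\as_p(M)\leq C^{1+\beta}\,n|K|\left(\frac{n^2m^2}{1+s}\right)^\beta.
\]
By Lemma \ref{vlem}(b), $m\leq C|K|^{1/n}\mu_q(K)$. In view of \eqref{ball}, it remains to check that $\mu_q(K)\leq C\mu_s(K)$. If $s\leq n/2$, then $q\leq5s$, and this is the first part of Lemma \ref{vlem}(c). If $s>n/2$, then $\mu_q(K)\leq1$, and $\mu_s(K)\geq c$ by the second part.
\end{proof}

\begin{rem}
If $\p K$ is smooth, then the body $L$ above is smooth with positive Gauss curvature. Any $K$ can be approximated from outside by smooth convex bodies, and $\mu_s$ is continuous in the Hausdorff metric. So Theorem \ref{main} remains true if the infimum defining $\os_p$ is taken only over smooth bodies of positive curvature.
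\end{rem}

\section{Proofs of Theorems \ref{reverse} and \ref{curv}}\label{appsect}

\subsection{Polytopes with few facets or vertices}
We begin with an integral estimate for convex subsets of an orthant.

\begin{lem}\label{orthant}
If $P\subset[0,\infty)^n$ is a convex body, then
\[
\int_P(x_1\cdots x_n)^{-1/2}\,dx\leq C^n|P|^{1/2}.
\]
\end{lem}

\begin{proof}
For $t\in(0,\infty)^n$, let
\[
P_t=P\cap\prod_i[0,t_i],\qquad G(t)=|P_t|\,(t_1\cdots t_n)^{-1/2}.
\]
By Tonelli's theorem,
\begin{equation}\label{Gint}
\int_{(0,\infty)^n}G(t)\prod_i\frac{dt_i}{t_i}=2^n\int_P(x_1\cdots x_n)^{-1/2}\,dx.
\end{equation}
For two points $t,t'$, the convolution of the indicator functions of $P_t$ and $P_{t'}$ is supported in $2P$, and it is bounded by $\prod_i\min\{t_i,t_i'\}$. Its integral is $|P_t||P_{t'}|$. Therefore
\[
G(t)\,G(t')\leq2^n|P|\exp\Big(-\frac12\sum_i|\log(t_i/t_i')|\Big).
\]
If $P\subset[0,R]^n$, then $G(t)\leq\prod_i\min\{t_i,R\}\,t_i^{-1/2}$. So the continuous function $G$ attains its maximum at some point $t'$. With this choice, $G(t)^2\leq G(t)G(t')$ for all $t$. Taking square roots and integrating, we see that the left side of \eqref{Gint} is at most $8^n(2^n|P|)^{1/2}$.
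\end{proof}

\begin{proof}[Proof of Theorem \ref{reverse}]
Part (i) follows from Theorem \ref{main} and $\mu_s(K)\leq1$. For part (ii), it suffices to prove that
\begin{equation}\label{half}
\int_K\phi_K^{1/2}\leq(C\lambda)^n|K|^{1/2}.
\end{equation}
Indeed, the monotonicity of power means then gives
\[
\|v_K\|_s\geq\left(\frac1{|K|}\int_Kv_K^{-n/2}\right)^{-2/n}\geq c\lambda^{-2}|K|^{1/n}.
\]
Thus $\mu_s(K)\geq c\lambda^{-2}$ by Lemma \ref{vlem}(b), and Theorem \ref{main} applies.

Suppose first that $K$ has $k\leq\lambda n$ facets, given by the affine functions $\ell_i(x)=b_i-\langle a_i,x\rangle\geq0$. Triangulate the normal cone at each vertex of $K$ using only its generators. This divides $\R^n$ into simplicial cones spanned by sets $\{a_i\}_{i\in I}$ with $|I|=n$. There are at most $\binom kn\leq(e\lambda)^n$ of them.

On such a cone, if $y=\sum_{i\in I}y_ia_i$, then $h_K(y)-\langle x,y\rangle=\sum_{i\in I}y_i\ell_i(x)$. Hence \eqref{phi} becomes
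\[
\phi_K(x)=\sum_I\frac{D_I}{\prod_{i\in I}\ell_i(x)},\qquad D_I=|\det(a_i)_{i\in I}|.
\]
The map $(\ell_i)_{i\in I}$ sends $K$ onto a convex body of volume $D_I|K|$ in $[0,\infty)^n$. By Lemma \ref{orthant},
\[
\int_K\left(\frac{D_I}{\prod_{i\in I}\ell_i}\right)^{1/2}\leq D_I^{-1/2}\,C^n(D_I|K|)^{1/2}=C^n|K|^{1/2}.
\]
Summing over $I$ proves \eqref{half}. In particular, $\int_T\phi_T^{1/2}\leq C^n|T|^{1/2}$ for every simplex $T$.

Now suppose that $K$ has $k\leq\lambda n$ vertices. Triangulate $K$ without new vertices into simplices $T_1,\dots,T_N$. Then $N\leq\binom k{n+1}\leq(e\lambda)^{n+1}$. By \eqref{mono}, $\phi_K\leq\phi_{T_j}$ in the interior of $T_j$. Therefore
\[
\int_K\phi_K^{1/2}\leq C^n\sum_{j=1}^N|T_j|^{1/2}\leq C^n(N|K|)^{1/2},
\]
and \eqref{half} holds again.
\end{proof}

\begin{rem}
The orders between those of the ball and the cube also occur. Let $k$ divide $n$, and let $K$ be the product of $n/k$ unit balls of dimension $k$. The function $\phi_K$ is multiplicative, and for one factor it equals $k!\,\omega_k(1-|x|^2)^{-(k+1)/2}$. Evaluating the resulting beta integral gives $\mu_s(K)^2\asymp1/k+s/n$. For fixed $p$, the ratio $\os_p(K)/\as_p(B_K)$ therefore has order $(n/k)^{|p|}$.
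\end{rem}

\subsection{The pointwise curvature bound}

\begin{proof}[Proof of Theorem \ref{curv}]
We apply Proposition \ref{constr} with $\e/2$ in place of $\e$, and with $m=\sup v_K$. By Lemma \ref{vlem}(b), $m\leq C|K|^{1/n}$. Let
\[
L=z+(1-\e)^{-1}(M-z).
\]
This body has centroid $z$. Since $(1-\e/2)/(1-\e)\leq1+\e$, the inclusions \eqref{incl} give $K\subset L\subset z+(1+\e)(K-z)$. The maximum in \eqref{rhobd} equals $1$, and the dilation multiplies $\rho$ by at most $4^n$. Hence
\[
\rho_L\leq\frac{(Cn)^n}{\e^{n+1}}\,|K|^2\leq\left(\frac C\e\right)^{n+1}\left(\frac{|K|}{\omega_n}\right)^2.
\]

For the last assertion, let $K$ be a cube and let $1/n\leq\e\leq1/2$. Suppose that $L$ satisfies the stated inclusions, and let $R$ be the essential supremum of $\rho_L$. Take $s=n\e\in[1,n/2]$. Then $\beta\geq s\geq1$ and $|L|\leq e^s|K|$. By \eqref{A} and Theorem \ref{reverse}(ii),
\[
e^s\,n|K|\,R^\alpha\geq\as_p(L)\geq\left(\frac c\e\right)^{\beta}n|K|\left(\frac{|K|}{\omega_n}\right)^{2\alpha}.
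\]
Since $\beta=n\alpha$, this gives $R\geq(c/\e)^n(|K|/\omega_n)^2$.
\end{proof}

\end{document}
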